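\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lie}{{\mathcal L}}

\begin{document}

\title[Limits for eigenvalue branches]{Limits for eigenvalue branches: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a compact interval $I$ centered at $0$, a compact Riemannian manifold $(M,h)$ of dimension $d$, and a compact manifold $N$ of dimension $d+1$ that contains $3I\times M$ as a collar.\footnote{We write as if the manifolds were closed. If there is a boundary, with Dirichlet or Neumann conditions and $3I\times\partial M\subset\partial N$, the proof is the same.}
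Let $g(\ep)$, $0<\ep\leq\ep_0$, be a real-analytic family of metrics on $N$ given on the collar by
\begin{equation}\label{Metric}
 g(\ep)=\rho(\ep,t)^{2a}\,dt^2+\rho(\ep,t)^{2b}\,h ,
\end{equation}
where $\rho:\R^2\setminus\{0\}\to(0,\infty)$ is smooth and positively homogeneous of degree one. A dot will stand for $\partial_\ep$. The standing hypotheses are those of \cite{Jdg}:
\begin{enumerate}
\item[(H1)] $\rho$ is strictly convex on each line that misses the origin;
\item[(H2)] $\dot\rho\geq0$ for $\ep\geq0$;
\item[(H3)] $|\dot g|\leq Cg$ as quadratic forms over $K=N\setminus(I\times M)$, uniformly in $\ep$.
\end{enumerate}

\begin{eg}[Pinching a geodesic]\label{Pinching}
The choice $\rho=(\ep^2+t^2)^{1/2}$, $a=-1$, $b=d=1$, $M=\R/{\mathbb Z}$ gives the collar about a closed geodesic of length $\ep$ on a hyperbolic surface.
\end{eg}

By analytic perturbation theory \cite[Ch.~VII]{Kat}, the eigenvalues of the nonnegative Laplacian $\Delta$ of $g(\ep)$, together with an orthonormal basis of real eigenfunctions, can be arranged into pairs $(\lambda(\ep),\psi(\ep))\in\R\times H^1(N)$ that are real-analytic for $\ep>0$. These pairs are the \emph{eigenbranches}. We give a short proof of the following theorem of Judge \cite{Jdg}.

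\begin{thm}[Main Theorem]\label{Main}
Assume that $b>0$, and that either $a<-1$, or $a=-1$ and $a+bd=0$. Then along every eigenbranch, $\lambda(\ep)$ has a finite limit as $\ep\to0^+$.
\end{thm}

The case of Example \ref{Pinching} is due to Wolpert \cite{Wlp}. Because a branch may cross infinitely many others, the theorem does not follow from bounds on the ordered eigenvalues. The proof in \cite{Jdg} first shows that $\ep^{2b}\lambda$ converges and then improves the exponent in two bootstraps. A resonant case remains, and it is excluded by two further estimates, one of which rests on an ODE analysis of the width of a scar. Hillairet and Judge \cite{HlrJdg} use a similar bootstrap for slit domains. We know of no other proof of Theorem \ref{Main}.

The proof given here consists of two differential inequalities. After recording some identities in \S\ref{SectionVariation} and \S\ref{SectionCollar}, we show in \S\ref{SectionDichotomy} that the derivative of $(\lambda+1)^{-1/(2b)}$ is bounded above, up to an integrable term. Hence either $\lambda$ converges or $\lambda\geq c\,\ep^{-2b}$ (Theorem \ref{Dichotomy}). In the second case, we find in \S\ref{SectionAPriori} that $\ep^{2b}\lambda$ has a limit $\Lambda$ and that
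\[
 \ep^{2a+2}\bigl(\lambda-\Lambda\ep^{-2b}\bigr)
\]
is bounded below. In \S\ref{SectionImpossible} we differentiate this quantity and find that it tends to $-\infty$ (Theorem \ref{Impossible}). Theorem \ref{Main} follows. There is no bootstrap and no separate resonant case, and the scar estimate is replaced by the Sobolev inequality on an interval.

Several ideas come from \cite{Jdg}, which builds on \cite{Wlp}: the use of the variational formula, integration by parts against homogeneous weights, the splitting of $\psi$ by the spectrum of $M$, and the comparison of $\lambda-\Lambda\ep^{-2b}$ with $\ep^{-2a-2}$. The vector field in Lemma \ref{Variation} is a form of the classical Rellich, or virial, identity. Playing the convergence of a branch against the concentration of its eigenfunctions is also the method of Hillairet \cite{Hlr} and Haller \cite{Hll} for Schr\"odinger operators. No result of these papers is assumed below.

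\section{The variation of an eigenvalue}\label{SectionVariation}

Fix an eigenbranch $(\lambda,\psi)$, so that $\int\psi^2=1$ and $\int|\nabla\psi|^2=\lambda$. Unless otherwise indicated, integrals are over $N$ with respect to the volume $dV$ of $g(\ep)$. We take $\ep$ small, and $C$ and $c$ denote positive constants independent of $\ep$. For a symmetric $2$-tensor $k$, put
\[
 Q(k)=\int\Bigl(-k(\nabla\psi,\nabla\psi)
   +\tfrac12({\rm tr}_g k)\bigl(|\nabla\psi|^2-\lambda\psi^2\bigr)\Bigr).
\]

\begin{lem}[Variational Formula]\label{Variation}
We have $\dot\lambda=Q(\dot g)$, and $Q(\Lie_Xg)=0$ for every smooth vector field $X$.
\end{lem}

\begin{proof}
Differentiate $\int(|\nabla\psi|^2-\lambda\psi^2)=0$. The terms containing $\dot\psi$ cancel by the eigenvalue equation. For a fixed function $u$, the derivative of $|\nabla u|^2$ is $-\dot g(\nabla u,\nabla u)$, and the derivative of $dV$ is $\frac12({\rm tr}_g\dot g)\,dV$. This gives the first identity. For the second, fix $\ep$ and apply the first to the pullbacks of $g$ and $\psi$ by the flow of $X$. Along this family the eigenvalue is constant.
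\end{proof}

Directly from the definition of $Q$, if $k$ vanishes off $K$ and $|k|\leq\kappa g$, then
\begin{equation}\label{Outside}
 |Q(k)|\leq C\kappa\int_K\bigl(|\nabla\psi|^2+\lambda\psi^2\bigr).
\end{equation}

\section{Preliminaries concerning the collar}\label{SectionCollar}

On the collar we have $dV=\rho^{a+bd}\,dt\,dV_h$ and
\begin{equation}\label{Laplacian}
 \Delta=-\rho^{-a-bd}\,\partial_t\,\rho^{-a+bd}\,\partial_t+\rho^{-2b}\Delta_h .
\end{equation}
Moreover $|\nabla u|^2=T(u)+P(u)$, where
\[
 T(u)=\rho^{-2a}(\partial_tu)^2,\qquad P(u)=\rho^{-2b}|\nabla_hu|_h^2 .
\]
We abbreviate $T=T(\psi)$ and $P=P(\psi)$. Fix a smooth function $\chi(t)$ with $0\leq\chi\leq1$ that equals $1$ on $I$ and is supported in the interior of $2I$. If
\begin{equation}\label{Tensor}
 k=2A\,\rho^{2a}dt^2+2B\,\rho^{2b}h
\end{equation}
for some functions $A$ and $B$, then
\begin{equation}\label{QCollar}
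 Q(\chi k)=-2\int\chi\,(AT+BP)+\int\chi\,(A+Bd)\bigl(|\nabla\psi|^2-\lambda\psi^2\bigr).
\end{equation}

We say that $f(\ep,t)$ has \emph{degree} $m$ if it is smooth and positively homogeneous of degree $m$ on $\{\ep\geq0\}\setminus\{0\}$. In that case $|f|\leq C\rho^m$. Note that $\rho$ is comparable to $\ep+|t|$.

\begin{lem}[Integration by Parts]\label{Parts}
If $f$ has degree $m$ and $\Delta u=\lambda u$ on the collar, then
\[
 \Bigl|\int\chi f\,\bigl(|\nabla u|^2-\lambda u^2\bigr)\Bigr|
 \leq C\int_{2I\times M}\rho^{m-2a-2}u^2 ,
\]
where $C$ does not depend on $\lambda$ or $u$.
\end{lem}

\begin{proof}
Since $|\nabla u|^2-\lambda u^2=-\frac12\Delta(u^2)$, the integral on the left equals $-\frac12\int\Delta(\chi f)\,u^2$. By (\ref{Laplacian}), $\Delta f$ has degree $m-2a-2$. The terms with a derivative of $\chi$ are bounded and are supported where $\rho$ is comparable to $1$.
\end{proof}

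Given $\mu\geq0$, choose $\mu'>\mu$ so that $\Delta_h$ has no eigenvalue in $(\mu,\mu')$. On the collar write $\psi=\psi_-+\psi_+$, where $\psi_-$ is the fibrewise projection of $\psi$ onto the eigenspaces of $\Delta_h$ with eigenvalue at most $\mu$. By (\ref{Laplacian}), $\Delta\psi_\pm=\lambda\psi_\pm$. On each fibre $\{t\}\times M$, the functions $\psi_\pm$ are orthogonal, as are their $t$-derivatives, and with respect to $dV_h$
\begin{equation}\label{Split}
 \int_MP(\psi_-)\leq\mu\rho^{-2b}\int_M\psi_-^2,\qquad
 \int_MP(\psi_+)\geq\mu'\rho^{-2b}\int_M\psi_+^2 .
\end{equation}

\section{A dichotomy}\label{SectionDichotomy}

In this section we prove the following.

\begin{thm}\label{Dichotomy}
Either $\lambda$ has a finite limit as $\ep\to0^+$, or $\liminf\ep^{2b}\lambda>0$.
\end{thm}

\begin{proof}
Put
\[
 y=(\lambda+1)^{-1/(2b)}\in(0,1],\qquad Y=\int\chi\rho^{-1}P .
\]
On the collar, $\dot g$ has the form (\ref{Tensor}) with $A=a\dot\rho/\rho$ and $B=b\dot\rho/\rho$. These have degree $-1$, and $A\leq0$ by (H2). Estimate $Q(\chi\dot g)$ by (\ref{QCollar}) and Lemma \ref{Parts}, and estimate $Q((1-\chi)\dot g)$ by (H3) and (\ref{Outside}). Lemma \ref{Variation} then gives
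\[
 \dot\lambda\geq-CY-C\lambda-Cq,\qquad\text{where}\quad
 q(\ep)=|a+bd|\,\sup_{t\in2I}\rho^{-2a-3}.
\]
The function $q$ is integrable near $0$: it vanishes if $a=-1$, and it is $O(1+\ep^{-2a-3})$ if $a<-1$. By Lemma \ref{Tangential} below, $Y+\lambda\leq C(\lambda+1)/y$. Therefore
\[
 \dot y=-\frac{y\,\dot\lambda}{2b(\lambda+1)}\leq C+Cqy .
\]
So $z=y\exp(-C\int_0^\ep q)$ satisfies $\dot z\leq C$, and $z-C\ep$ is bounded and nonincreasing. It follows that $z$ and $y$ have a common limit $y_0\geq0$ as $\ep\to0^+$, and that $z\leq y_0+C\ep$. If $y_0>0$, then $\lambda$ has a finite limit. If $y_0=0$, then $y=O(\ep)$, which means that $\lambda+1\geq c\,\ep^{-2b}$.
\end{proof}

\begin{lem}\label{Tangential}
We have $Y\leq C(\lambda+1)/y$.
\end{lem}

\begin{proof}
Split $\psi$ with $\mu=0$, so that $P=P(\psi_+)$, and put $Z=\int\chi\rho^{-1}\psi_+^2$. Since $a\leq-1$, we have $\rho^{-2a-3}\leq C\rho^{-1}\leq C\chi\rho^{-1}+C$ on $2I$. Lemma \ref{Parts} with $f=\rho^{-1}$ and $u=\psi_+$ thus gives
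\[
 Y\leq C_1(\lambda+1)Z+C .
\]
For every $r>0$ we have $\rho^{-1}\leq r^{-1}+r^{2b}\rho^{-1-2b}$, and so by (\ref{Split})
\[
 Z\leq r^{-1}+r^{2b}\,Y/\mu' .
\]
Choose $r$ so that $C_1(\lambda+1)r^{2b}=\mu'/2$. Then $r$ is a constant multiple of $y$, and $Y/2\leq C_1(\lambda+1)/r+C$.
\end{proof}

\section{An a priori estimate}\label{SectionAPriori}

It remains to rule out the second alternative of Theorem \ref{Dichotomy}.

\begin{ass}\label{Large}
From now on, $\liminf\ep^{2b}\lambda>0$. In particular, $\lambda\to\infty$.
\end{ass}

Regard functions of degree zero as functions of $s=t/\ep$. By (H1), $\partial_t\rho$ is a strictly increasing function of $s$. Its limits at $\pm\infty$ are $p_\pm=\partial_t\rho(0,\pm1)=\pm\rho(0,\pm1)$. Hence it has exactly one zero $s_0$, the point at which $\rho(1,\cdot)$ is least. Fix a smooth nondecreasing function $\varphi(s)$ with
\[
 \varphi(s_0)=0,\qquad\varphi'(s_0)>0,\qquad\varphi=1/p_\pm\ \text{ near }\pm\infty .
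\]
Then $\varphi(t/\ep)$ has degree zero, and so do
\[
 \tau=1-\varphi\,\partial_t\rho,\qquad\omega=\rho\,\partial_t\varphi .
\]
We have $0\leq\tau\leq1$ and $\omega\geq0$. At $s_0$ we have $\tau=1$ and $\omega>0$. Set
\[
 \gamma=2b-2a-2>0,\qquad\beta=\ep^{-2a-2}\leq1,\qquad v=1-\chi\tau,
\]
with $v=1$ off the collar, and
\[
 D=\lambda\int v\,\psi^2,\qquad E=\int_{2I\times M}\rho^{-2a-2}\psi^2 .
\]
For $\theta>0$, let $U_\theta$ be the part of the collar on which $|s-s_0|\leq\theta$. The function $\varphi\,\partial_t\rho$ is positive for $s\neq s_0$ and tends to $1$ at $\pm\infty$. Thus $v\geq c_\theta>0$ off $U_\theta$, and in particular $v\geq c$ on $K$. Since $\rho\leq C\ep$ on $U_1$ and $\rho^{-2a-2}$ is bounded, we obtain
\begin{equation}\label{Escape}
 \int_{N\setminus U_\theta}\psi^2\leq C_\theta\,\frac D\lambda
 \qquad\text{and}\qquad
 E\leq C\beta+C\,\frac D\lambda .
\end{equation}

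\begin{thm}\label{APriori}
For small $\ep$,
\[
 \ep\dot\lambda+2b\lambda\geq\int\chi\,(2\omega+\gamma\tau)\,T+bD-C\beta .
\]
\end{thm}

\begin{proof}
Let $\xi=t-\rho\varphi$. Euler's identity $\ep\dot\rho+t\,\partial_t\rho=\rho$ gives $\ep\dot\rho+\xi\,\partial_t\rho=\tau\rho$, and we also have $\partial_t\xi=\tau-\omega$. Hence on the collar $k=\ep\dot g+\Lie_{\xi\partial_t}g$ has the form (\ref{Tensor}) with
\[
 A=(a+1)\tau-\omega,\qquad B=b\tau .
\]
For the vector field $X=\chi\xi\,\partial_t$ on $N$ we get
\[
 \ep\dot g+\Lie_Xg=\chi k+k_1,\qquad
 k_1=(1-\chi)\,\ep\dot g+2\chi'\xi\rho^{2a}dt^2 .
\]
The choice of $\varphi(\pm\infty)$ makes $\xi(0,t)=0$, so $\xi=O(\ep)$ on the support of $\chi'$. By (H3) it follows that $|k_1|\leq C\ep g$, and $k_1$ vanishes off $K$. Now Lemma \ref{Variation}, (\ref{QCollar}), Lemma \ref{Parts} and (\ref{Outside}) give
\[
 \ep\dot\lambda\geq\int\chi\bigl((2\omega-(2a+2)\tau)T-2b\tau P\bigr)
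   -CE-C\ep\int_K\bigl(|\nabla\psi|^2+\lambda\psi^2\bigr).
\]
Add $2b\lambda=2b\int|\nabla\psi|^2$, substitute $P=|\nabla\psi|^2-T$, and use $v\geq c$ on $K$:
\[
 \ep\dot\lambda+2b\lambda\geq\int\chi\,(2\omega+\gamma\tau)\,T
   +(2b-C\ep)\int v\,|\nabla\psi|^2-C\ep D-CE .
\]
Because $\int(|\nabla\psi|^2-\lambda\psi^2)=0$, Lemma \ref{Parts} with $f=\tau$ gives $\int v|\nabla\psi|^2\geq D-CE$. By (\ref{Escape}), the last three terms therefore sum to at least $(2b-C\ep-C/\lambda)D-C\beta$. This suffices, since $\lambda\to\infty$.
\end{proof}

\begin{coro}\label{Floor}
The limit $\Lambda=\lim\ep^{2b}\lambda$ exists and lies in $(0,\infty)$. The function
\[
 F=\lambda-\Lambda\ep^{-2b}
\]
satisfies $F=o(\ep^{-2b})=o(\lambda)$ and $F\geq-C\beta$.
\end{coro}

\begin{proof}
Theorem \ref{APriori} gives $\frac d{d\ep}(\ep^{2b}\lambda)\geq-C\ep^{\gamma-1}$. So the positive function $\ep^{2b}\lambda+C\ep^\gamma/\gamma$ is nondecreasing. It has a finite limit $\Lambda$ at $0^+$ and is bounded below by $\Lambda$. Assumption \ref{Large} gives $\Lambda>0$.
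\end{proof}

\begin{remk}
The vector field centers the estimate at $s_0$. In Example \ref{Pinching} one can use $\varphi=t/\rho$ instead, and then $X=0$.
\end{remk}

\section{An impossible case}\label{SectionImpossible}

\begin{thm}\label{Impossible}
No eigenbranch satisfies Assumption \ref{Large}.
\end{thm}

\begin{proof}
Split $\psi$ as in \S\ref{SectionCollar} with $\mu=\Lambda\,\rho(1,s_0)^{2b}$. It does not matter whether $\mu$ is an eigenvalue of $\Delta_h$. Since $\rho\geq\ep\rho(1,s_0)$, we have
\begin{equation}\label{Low}
 \mu\rho^{-2b}\leq\Lambda\ep^{-2b}.
\end{equation}
Since $\mu'>\mu$, $\tau(s_0)=1$ and $\omega(s_0)>0$, there are $\delta,\theta_0>0$ such that
\begin{equation}\label{Near}
 \mu'\rho^{-2b}\geq(\Lambda+\delta)\ep^{-2b}\quad\text{and}\quad
 2\omega+\gamma\tau\geq\gamma+\delta\qquad\text{on }U_{2\theta_0}.
\end{equation}
Fix a smooth function $w(s)$ with $0\leq w\leq1$ that equals $1$ on $U_{\theta_0}$ and is supported in $U_{2\theta_0}$. It has degree zero, and $\chi w=w$ for small $\ep$. Put $S=\int wT$. By Theorem \ref{APriori} and (\ref{Near}),
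\[
 \ep\dot\lambda+2b\lambda\geq(\gamma+\delta)S+bD-C\beta .
\]
Differentiating $F/\beta=\ep^{2a+2}\lambda-\Lambda\ep^{-\gamma}$ and applying Lemma \ref{Excess} below, we find
\[
 \ep\,\frac d{d\ep}\Bigl(\frac F\beta\Bigr)
 =\frac{\ep\dot\lambda+2b\lambda-\gamma F}{\beta}
 \geq\frac{\delta S+(b-o(1))D}{\beta}-C .
\]
By Lemma \ref{Uncertainty} below, the right side is at least $1$ for small $\ep$. Integration gives $F/\beta\leq C+\log\ep$, which tends to $-\infty$. This contradicts Corollary \ref{Floor}.
\end{proof}

\begin{lem}[Excess Energy]\label{Excess}
We have $F\leq S+o(1)D+C\beta$ as $\ep\to0^+$.
\end{lem}

\begin{proof}
Lemma \ref{Parts} with $f=w$ gives
\[
 \int w\bigl(\lambda\psi_\pm^2-P(\psi_\pm)\bigr)=\int w\,T(\psi_\pm)+O(E).
\]
By (\ref{Low}), $\lambda-\mu\rho^{-2b}\geq F$. By (\ref{Near}) and Corollary \ref{Floor}, on the support of $w$ we have $\mu'\rho^{-2b}-\lambda\geq\delta\ep^{-2b}-F\geq F$ for small $\ep$. Hence (\ref{Split}) yields
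\begin{align*}
 F\int w\psi_-^2&\leq\int w\bigl(\lambda\psi_-^2-P(\psi_-)\bigr)\leq S+CE,\\
 F\int w\psi_+^2&\leq\int w\bigl(P(\psi_+)-\lambda\psi_+^2\bigr)\leq CE .
\end{align*}
Adding these and using (\ref{Escape}) together with $F=o(\lambda)$, we get
\[
 F\leq S+CE+|F|\int(1-w)\psi^2\leq S+C\beta+o(1)D. \qedhere
\]
\end{proof}

\begin{lem}[Uncertainty]\label{Uncertainty}
We have $(S+D)/\beta\to\infty$ as $\ep\to0^+$.
\end{lem}

\begin{proof}
On $U_{\theta_0}$, the measure $dV$ is comparable to $\ep^{a+bd+1}ds\,dV_h$, and $T$ is comparable to $\beta(\partial_s\psi)^2$. At each point of $M$, apply the Sobolev inequality
\[
 \sup_Ju^2\leq C\int_J\bigl(u^2+(\partial_su)^2\bigr)\,ds,\qquad J=[s_0-\theta_0,s_0+\theta_0],
\]
to $\psi$. Integration over $U_\theta$, for $\theta\leq\theta_0$, gives $\int_{U_\theta}\psi^2\leq C\theta(1+S/\beta)$ with $C$ independent of $\theta$. Thus by (\ref{Escape})
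\[
 1\leq C\theta\Bigl(1+\frac S\beta\Bigr)+C_\theta\,\frac D\lambda .
\]
Suppose that $(S+D)/\beta\leq L$ along a sequence $\ep\to0^+$. Then $D/\lambda\to0$ along it, because $\beta\leq1$ and $\lambda\to\infty$. So $1\leq C\theta(1+L)$ for every small $\theta$, which is false.
\end{proof}

Theorems \ref{Dichotomy} and \ref{Impossible} together prove Theorem \ref{Main}.

\begin{thebibliography}{HlrJdg}

\bibitem[Hll]{Hll} S. Haller,
\emph{Analytic eigenbranches in the semi-classical limit}, arXiv:2001.07154.

\bibitem[Hlr]{Hlr} L. Hillairet,
\emph{Eigenvalue variations and semiclassical concentration}, arXiv:0912.1027.

\bibitem[HlrJdg]{HlrJdg} L. Hillairet and C. Judge,
\emph{The eigenvalues of the Laplacian on domains with small slits}, arXiv:0802.2597.

\bibitem[Jdg]{Jdg} C. M. Judge,
\emph{Tracking eigenvalues to the frontier of moduli space II: Limits for eigenvalue branches},
Geom. Funct. Anal. \textbf{12} (2002); arXiv:math/0104066.

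\bibitem[Kat]{Kat} T. Kato,
\emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem[Wlp]{Wlp} S. A. Wolpert,
\emph{Spectral limits for hyperbolic surfaces, I and II},
Invent. Math. \textbf{108} (1992), 67--89 and 91--129.

\end{thebibliography}

\end{document}
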